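\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calQ{\mathcal{Q}}
\def\gothp{\mathfrak{p}}
\def\gothq{\mathfrak{q}}
\def\DD{\mathbb{D}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\bfb{\mathbf{b}}
\def\bfe{\mathbf{e}}
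\def\bfk{\mathbf{k}}
\def\bfp{\mathbf{p}}
\def\bfq{\mathbf{q}}
\def\bfw{\mathbf{w}}
\def\bfy{\mathbf{y}}
\def\one{\mathbf{1}}
\def\scrF{\mathscr{F}}
\def\ttD{\mathtt{D}}
\def\ttS{\mathtt{S}}
\def\vp{\varpi_{\mathfrak{p}}}
\newcommand{\Hc}{H_{\mathrm{cusp}}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Lattice paths and torsion Hilbert modular eigenclasses]{Lattice paths and Galois representations for torsion Hilbert modular eigenclasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p$ any prime. We give a short proof of the theorem of Reduzzi and Xiao that attaches Galois pseudo-representations to Hecke eigenclasses in the coherent cohomology mod $p^m$ of the splitting model of the Hilbert modular variety for $F$. Cancelling backtracks in a path of Dieudonn\'e lattices produces Hasse invariants on every Hecke stable closed subscheme. A Noetherian induction then shows that each cohomology group is a subquotient of a sum of spaces of cusp forms in characteristic zero. The proof uses no stratification and no regular sequences.
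\end{abstract}

\subjclass[2020]{11F41 (primary), 14G35, 11F80 (secondary)}
\keywords{Hasse invariants; splitting models; Hilbert modular forms; Galois representations}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a totally real field $F$ with $g=[F:\QQ]>1$, and a prime $p$, which may ramify in $F$ and may equal $2$. Let $\calO$ be the valuation ring of a large finite extension of $\QQ_p$, with uniformizer $\varpi$, and put $R_m=\calO/(\varpi^m)$. The Hilbert modular Shimura variety of level $\Gamma_{00}(\calN)$, with $\calN$ prime to $p$ and sufficiently divisible, has a smooth \emph{splitting model} over $\calO$ (cf.\ \cite{PR,Sa}). We write $\Sh^{\PR,\tor}$ for a toroidal compactification, $\ttD$ for its boundary, and $\omega^\kappa$ for the automorphic line bundle of a paritious weight $\kappa$. The cohomology of $\omega^\kappa(-\ttD)$ over $R_m$ need not lift to characteristic zero, but the method of F.~Calegari and D.~Geraghty \cite{CG} asks for Galois representations attached to all of it.

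For $p$ unramified in $F$, these were constructed by M.~Emerton, D.~Reduzzi and L.~Xiao \cite{ERX}. The general case is the main theorem of Reduzzi and Xiao \cite{RX}. They define partial Hasse invariants on the splitting model, prove by deformation theory that their divisors have normal crossings, obtain further sections on these divisors from a Kodaira--Spencer filtration, and apply the combinatorial resolution of \cite{ERX} (but cf.\ Remark~\ref{R:cone}). G.~Boxer \cite{Bo}, and W.~Goldring and J.-S.~Koskivirta \cite{GK}, treat more general Shimura varieties of good reduction, using regular sequences of Hasse invariants on Ekedahl--Oort strata. X.~Shen and Y.~Zheng \cite{SZ} reprove the theorem of \cite{RX} by the method of \cite{GK}, after constructing a smooth map from the compactified splitting model to a stack of $G$-zips.

All of these arguments depend on the geometry of a stratification. We replace that geometry by two elementary observations.

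The first concerns Hasse invariants. Over a perfect base, the Dieudonn\'e module and its Pappas--Rapoport filtration at $\gothp\mid p$ give a chain of rank two lattices, periodic under Frobenius. We view the chain as a path, and each edge of the path carries a line bundle. Two consecutive edges either backtrack, and then their line bundles are mutually inverse, or they do not, and then there is a canonical non-zero map between their line bundles. Cancelling backtracks, we find that on \emph{any} Hecke stable closed subscheme a fixed ample weight is a sum of weights of non-zero Hecke invariant sections (Theorem~\ref{T:hasse}).

The second is that one need not know where these sections vanish, nor whether they are zero divisors. We want to embed a Hecke equivariant sheaf in an acyclic one whose sections come from characteristic zero. On a minimal counterexample every invariant section is nilpotent or injective, by the argument with which E.~Noether proved that irreducible ideals are primary. The first observation then embeds the counterexample in its own twists by high powers of an ample line bundle, which is a contradiction (Proposition~\ref{P:embed}).

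Let $\ttS$ be a finite set of places of $F$ containing those dividing $p\calN\infty$, and let $G_{F,\ttS}$ be the Galois group of the maximal extension of $F$ unramified outside $\ttS$. We obtain the following form of \cite[Theorem~1.1]{RX} (cf.\ Theorem~\ref{T:classical} and Corollary~\ref{C:galois}).

\begin{theorem}\label{T:main}
Let $\kappa$ be a paritious weight and let $m\geq1$. Let $\TT$ be the $R_m$-algebra of endomorphisms of $H^\bullet(\Sh^{\PR,\tor}_{R_m},\omega^\kappa_{R_m}(-\ttD))$ generated by the Hecke operators $T_\gothq$ for $\gothq\notin\ttS$. There is a continuous two-dimensional pseudo-representation $G_{F,\ttS}\to\TT$ sending $\Frob_\gothq$ to $T_\gothq$ for all $\gothq\notin\ttS$. In particular, each Hecke eigenclass $c$, with eigenvalues $a_\gothq$, has a continuous $R_m$-linear two-dimensional pseudo-representation $\tau_c$ of $G_{F,\ttS}$ satisfying
\[
\tau_c(\Frob_\gothq)=a_\gothq\qquad(\gothq\notin\ttS).
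\]
\end{theorem}

Here $\tau_c$ takes values in the ring in which the eigenvalues are defined, namely $R_m/\Ann(c)$. This is $R_m$ when $c$ generates a free module.

Several ingredients come from earlier work. Resolving by ``favorable'' sheaves is the strategy of \cite{ERX}, and the lifting of $p$-th powers in Lemma~\ref{L:lift} is used in \cite{ERX,RX,Bo,GK}. The ample weight in Lemma~\ref{L:ample} is the one found in \cite{RX}. We include proofs of both lemmas. The sections attached to adjacent edges of the original path are, up to powers, the sections $h_\tau$ and $b_\tau$ of \cite{RX} in another guise. Cancelling a backtrack is the linear algebra behind the description of Goren--Oort strata by D.~Helm \cite{He} and by Y.~Tian and Xiao \cite{TX} (cf.\ \cite{Mi} for ramified $p$), and our induction on paths is akin to the induction on strata by which D.~Yang \cite{Ya} determines the ample cone for unramified $p$. Chains of Witt vector lattices over perfect schemes are used as in X.~Zhu's work \cite{Zh}.

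Section~2 fixes notation and lists the standard facts that we quote. Section~3 constructs the Hasse invariants. Section~4 contains the Noetherian induction and the proof of Theorem~\ref{T:main}.

\section{Splitting models and Hecke sheaves}

\subsection{Setup}\label{S:setup}
We use the definitions of \cite[\S2]{RX}. Let $\FF$ be the residue field of $\calO$, and let $\Sigma$ be the set of the $g$ embeddings of $F$ in $\calO[1/p]$. For $\gothp\mid p$, with ramification index $e_\gothp$ and residue field $\FF_\gothp$ of degree $f_\gothp$, choose a uniformizer $\vp$ of $F_\gothp$. Index the embeddings $\tau_{\gothp,j}:\FF_\gothp\to\FF$ by $j\in\ZZ/f_\gothp\ZZ$, so that composition with Frobenius raises $j$ by one. The elements of $\Sigma$ above $\tau_{\gothp,j}$ are denoted $\tau_{\gothp,j}^l$, for $1\leq l\leq e_\gothp$.

The Deligne--Pappas scheme $\calM^\DP$ over $\calO$ classifies polarized Hilbert--Blumenthal abelian schemes $A$ with $\Gamma_{00}(\calN)$-level structure, the polarization module running through representatives of the narrow class group. The sheaf $\calH^1_\dR(A)$ is locally free of rank two over $\calO_F\otimes\calO_{\calM^\DP}$ (\cite[Lemme~1.3]{Ra}), and has the subbundle $\omega_A=\bigoplus\omega_{\gothp,j}$. The splitting model $\calM\to\calM^\DP$ classifies filtrations by $\calO_F$-stable subbundles
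\[
0=\scrF^{(0)}_{\gothp,j}\subset\scrF^{(1)}_{\gothp,j}\subset\dots\subset\scrF^{(e_\gothp)}_{\gothp,j}=\omega_{\gothp,j}
\]
such that, for $\tau=\tau^l_{\gothp,j}$, the quotient $\dot\omega_\tau=\scrF^{(l)}_{\gothp,j}/\scrF^{(l-1)}_{\gothp,j}$ is a line bundle on which $\calO_F$ acts through $\tau$. Let $\dot\varepsilon_\tau$ be the base change along $\tau$ of $\wedge^2_{\calO_F\otimes\calO_\calM}\calH^1_\dR(A)$. The polarization trivializes $\dot\varepsilon_\tau$, canonically up to constants in $\calO^\times$.

Over a toroidal compactification $\calM^\tor$, the scheme $A$ extends to a semi-abelian scheme, and the line bundles and trivializations extend too. The cohomology in Theorem~\ref{T:main} does not depend on the cone decomposition, which we take to be smooth and projective. The finite group $\Delta=\calO_F^{\times,+}/(\calO_{F,\calN}^\times)^2$ acts freely on $\calM^\tor$ by scaling the polarization, with quotient
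\[
\nu:\calM^\tor\longrightarrow X:=\Sh^{\PR,\tor}.
\]
We fix $m\geq 1$ and write $X_m=X_{R_m}$.

A weight $\kappa=((k_\tau),w)\in\ZZ^\Sigma\times\ZZ$ is \emph{paritious} if $k_\tau\equiv w\pmod 2$ for all $\tau$, and \emph{regular} if in addition all $k_\tau>1$. The line bundle $\omega^\kappa$ on $X$ is the descent of $\bigotimes_\tau\dot\omega_\tau^{k_\tau}\otimes\dot\varepsilon_\tau^{(w-k_\tau)/2}$. We shall change weights only by the line bundles
\[
\lambda^{\bfk}:=\omega^{(2\bfk,0)},\qquad \nu^*\lambda^\bfk=\bigotimes_\tau(\dot\omega_\tau^{2}\otimes\dot\varepsilon_\tau^{-1})^{k_\tau}\qquad(\bfk\in\ZZ^\Sigma).
\]
Scalars act trivially on $\dot\omega_\tau^{2}\otimes\dot\varepsilon_\tau^{-1}$, and its descent datum is the one given by functoriality in $(A,\scrF)$.

\subsection{Standard facts}\label{S:facts}
Apart from the definition of the Hecke operators and the basic properties of the crystalline cohomology of abelian schemes, we quote the following four facts.
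\begin{enumerate}
\item[(A)] The scheme $X$ is proper and smooth over $\calO$ (\cite{PR,Sa,Lan}). Let $U\subset X_\FF$ be the ordinary locus, where the Verschiebung $V:\omega_A\to\omega_A^{(p)}$ is invertible. It contains $\ttD_\FF$, and over $\nu^{-1}U$ the sheaf $\omega_A$ is locally free of rank one over $\calO_F\otimes\calO_{\nu^{-1}U}$.
\item[(B)] There are minimal compactifications, projective over $\calO$, and maps
\[
\calM^\tor\xrightarrow{\ \rho\ }\calM^*\longrightarrow\calM^{\DP,*}.
\]
The map $\rho$ is an isomorphism over $\calM$ and sends the boundary to the cusps. The second map extends $\calM\to\calM^\DP$ and is an isomorphism over a neighborhood of the cusps. A positive power of $\det\omega_A$ is the pull-back of an ample line bundle on $\calM^{\DP,*}$ (\cite{Lan}, \cite[\S2]{Di}).
\item[(C)] We have $R^i\rho_*\nu^*(\omega^\kappa_{R_m}(-\ttD))=0$ for all $\kappa$ and all $i>0$ (\cite[Theorem~4.4.9]{Lan}; cf.\ \cite[\S2]{Di} for the comparison with Lan's models).
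\item[(D)] For regular $\kappa$, the operators $T_\gothq$ with $\gothq\notin\ttS$ are simultaneously diagonalizable on the space of cusp forms $H^0(X,\omega^\kappa(-\ttD))\otimes_\calO\overline\QQ_p$. For each system of eigenvalues there is a continuous representation $G_{F,\ttS}\to\GL_2(\overline\QQ_p)$ in which the trace of $\Frob_\gothq$ is the eigenvalue of $T_\gothq$ (\cite{Ca,Ta,BR}).
\end{enumerate}
Each connected component of $X$ meets $\ttD$ and, by (A), has irreducible special fiber. Hence $U$ is dense in $X_\FF$.

\subsection{Hecke sheaves}\label{S:hecke}
For $\gothq\notin\ttS$, let $\pi_1,\pi_2:X(\gothq)\to X$ be the Hecke correspondence, compactified using a cone decomposition fine enough for both maps to extend. The two maps are finite \'etale over $X-\ttD$, and both preimages of $\ttD$ have as support the boundary $\ttD'$ of $X(\gothq)$. The universal isogeny has degree prime to $p$ and respects the $\calO_F$-actions and the filtrations. It induces isomorphisms $\pi_2^*\omega^\kappa\cong\pi_1^*\omega^\kappa$, compatible with tensor products. For $\calE=\omega^\kappa$ or $\omega^\kappa_{R_m}$, the operator $T_\gothq$ on
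\[
\Hc^i(\calE):=H^i(X,\calE(-\ttD))
\]
is $\mathrm{Nm}(\gothq)^{-1}$ times the composite
\begin{equation}\label{E:hecke}
\Hc^i(\calE)\to H^i\big(X(\gothq),(\pi_2^*\calE)(-\ttD')\big)\cong H^i\big(X(\gothq),(\pi_1^*\calE)(-\ttD')\big)\to\Hc^i(\calE).
\end{equation}
The last map comes from the trace $R\pi_{1*}\calO_{X(\gothq)}(-\ttD')\to\calO_X(-\ttD)$ and the projection formula.

A \emph{Hecke module} is an $\calO$-module with an endomorphism $T_\gothq$ for each $\gothq\notin\ttS$. A \emph{Hecke sheaf} is a coherent sheaf $\calE$ on $X_m$, locally free (possibly zero) near $\ttD$, with an isomorphism $\pi_2^*\calE\cong\pi_1^*\calE$ for each $\gothq\notin\ttS$. Morphisms are required to respect these data. A Hecke sheaf has no higher derived pull-backs under $\pi_1$ and $\pi_2$, since these maps are flat away from $\ttD$. Thus \eqref{E:hecke} makes $\Hc^i(\calE)$ a Hecke module, and a short exact sequence of Hecke sheaves gives a long exact sequence of Hecke modules. Again by flatness, the Hecke sheaves supported away from $\ttD$ form an abelian category.

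A subscheme $Y\subset X_m$ is \emph{stable} if $\pi_1^{-1}Y=\pi_2^{-1}Y$ for all $\gothq\notin\ttS$. A section $s$ of $\lambda^\bfk$ over such a $Y$ is \emph{invariant} if $\pi_1^*s=\pi_2^*s$ for all $\gothq\notin\ttS$.

\begin{lemma}\label{L:lift}
Let $Y_0\subset Y$ be stable subschemes of $X_m$ with the same underlying space, and suppose $Y_0\subset X_\FF$. Every invariant section $s$ of $\lambda^\bfk$ over $Y_0$ has a positive power that extends to an invariant section over $Y$.
\end{lemma}

\begin{proof}
The ideal $I$ of $Y_0$ in $Y$ contains $p$, and $I^{n+1}=0$ for some $n$. A congruence $a\equiv b\pmod I$ implies $a^{p^n}\equiv b^{p^n}\pmod{I^{n+1}}$. So the $p^n$-th powers of local lifts of $s$ glue. The two pull-backs of the resulting section to $\pi_1^{-1}Y$ are locally $p^n$-th powers of lifts of $\pi_1^*s=\pi_2^*s$, so they agree for the same reason.
\end{proof}

\begin{notation}
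Let $(\bfe_\tau)$ be the standard basis of $\QQ^\Sigma$. For $0\leq l\leq e_\gothp$ we put
\[
\one_\gothp^{\leq l}=\sum_{j}\sum_{1\leq l'\leq l}\bfe_{\tau_{\gothp,j}^{l'}},\qquad
\one_\gothp=\one_\gothp^{\leq e_\gothp},\qquad
\one=\sum_\gothp\one_\gothp,\qquad
\bfb=\sum_\gothp\sum_{l<e_\gothp}\one_\gothp^{\leq l}.
\]
\end{notation}

\begin{lemma}\label{L:ample}
There are an integer $N\geq2g$ and a positive power $\calL$ of $\lambda^{N\one-\bfb}$ such that:
\begin{enumerate}
\item $\nu^*\calL_{R_m}$ is the pull-back of an ample line bundle on $\calM^*_{R_m}$;
\item $\calL$ has an invariant section $h$ over $X_m$ that is invertible at every point of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\#\FF^\times$. Units and Hecke isogenies change the trivialization of $\dot\varepsilon_\tau$ by constants in $\calO^\times$, so they preserve its $n$-th power modulo $\varpi$. Let $\tau=\tau^l_{\gothp,j}$. Over $\nu^{-1}U$, multiplication by $\vp^{e_\gothp-l}$ identifies $\omega_{\gothp,j}/\vp\omega_{\gothp,j}$ with $\dot\omega_\tau$, and $V^{f_\gothp}$ identifies this line bundle with its own $p^{f_\gothp}$-th power. As $p^{f_\gothp}-1$ divides $n$, this trivializes $\dot\omega_\tau^n$, functorially in $A$. So $\lambda^{-n\bfb}$ has a nowhere vanishing invariant section $t$ over $U$. In the same way, a power of $\det V$ gives an invariant section $H$ of $\lambda^{n\one}$ over $X_\FF$ whose non-vanishing locus is $U$. For all large $N$ the section $tH^N$ extends to $X_\FF$. The extension is invariant, because $U$ is dense and the correspondences are \'etale at all points outside its preimage. Lemma~\ref{L:lift} now gives (2) for some power of $\lambda^{N\one-\bfb}$.

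By Lemma~\ref{L:lift} applied to $t$, a power of $\lambda^{-\bfb}$ is trivial on a neighborhood of $\ttD$ in $X_m$. Its pull-back by $\nu$ therefore descends to a line bundle on $\calM^*_{R_m}$. This line bundle is ample relative to $\calM^{\DP,*}_{R_m}$. Indeed, near the cusps there is nothing to check. Away from them, $\calM$ is closed in a product of Grassmann bundles over $\calM^\DP$, and our line bundle is a positive power of the Pl\"ucker bundle $\bigotimes_{\gothp,j}\bigotimes_{l<e_\gothp}(\det\scrF^{(l)}_{\gothp,j})^{-1}$. Since $\nu^*\lambda^\one\cong(\det\omega_A)^2$, it follows from (B) that, for all large $N$, some power of $\lambda^{N\one-\bfb}$ satisfies (1). Both properties pass to further powers.
\end{proof}

We fix such $N$, $\calL$ and $h$. All coordinates of $N\one-\bfb$ are positive.

\section{Hasse invariants on stable subschemes}

\subsection{Effective weights}
Throughout this section, $Z$ is a non-empty, reduced, stable closed subscheme of $(X-\ttD)_\FF$. We call $\bfk\in\QQ^\Sigma$ \emph{effective on $Z$} if, for some $n>0$ with $n\bfk\in\ZZ^\Sigma$, the line bundle $\lambda^{n\bfk}$ has a non-zero invariant section over $Z$. As $Z$ is reduced, powers of such a section are non-zero. Hence the finite sums of effective weights form a convex cone in $\QQ^\Sigma$. We write $\bfk\succeq\bfk'$ if $\bfk-\bfk'$ lies in this cone.

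\begin{theorem}\label{T:hasse}
The weight $N\one-\bfb$ is a sum of weights that are effective on $Z$.
\end{theorem}

We work with one prime $\gothp\mid p$ at a time, and write $e=e_\gothp$, $f=f_\gothp$ and $q=p^f$.

\subsection{Dieudonn\'e lattices}
Let $S$ be the perfection of $\nu^{-1}Z$, and let $\DD$ be the first crystalline cohomology of $A_S$. It is a locally free $W(\calO_S)$-module with $\DD/p\DD=\calH^1_\dR(A_S)$. Its semilinear Frobenius $\Phi$ commutes with $\calO_F$ and is bijective on $\DD[1/p]$, and $p\Phi^{-1}\DD$ is the preimage of $\omega_A$ in $\DD$ (cf.\ \cite[\S\S2.5, 4.3]{BBM}).

Let $\DD_j$ be the summand of $\DD$ belonging to $\tau_{\gothp,j}$, so that $\Phi\DD_j\subset\DD_{j+1}$. It is a module over
\[
\Lambda_j=\calO_{F_\gothp}\otimes_{W(\FF_\gothp),\tau_{\gothp,j}}W(\calO_S).
\]
In this sheaf of rings $\vp$ is not a zero divisor, and $\Lambda_j/\vp\Lambda_j=\calO_S$. Lifting a local basis of $\calH^1_\dR(A_S)$ shows that $\DD_j$ is locally free of rank two over $\Lambda_j$.

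A \emph{lattice} is a $\Lambda_j$-submodule of $\DD_j[1/p]$ that is locally generated by a basis of $\DD_j[1/p]$. A \emph{step} is a pair of lattices $L\subset L'$ that locally has the form $\langle u,v\rangle\subset\langle\vp^{-1}u,v\rangle$. To a step we attach the following line bundle on $S$:
\begin{equation}\label{E:step}
\lambda(L,L'):=\calH om(L/\vp L',\,L'/L)\cong(L'/L)^{\otimes2}\otimes\big(\wedge^2(L'/\vp L')\big)^{-1}.
\end{equation}
It is unchanged when both lattices are multiplied by the same power of $\vp$.

\begin{construction}\label{C:chain}
For $0\leq l\leq e$, let $M_j^l$ be $p^{-1}$ times the preimage of $\scrF^{(l)}_{\gothp,j}$ in $\DD_j$. Thus
\[
\DD_j=M_j^0\subset M_j^1\subset\dots\subset M_j^e=\Phi^{-1}\DD_{j+1},\qquad M_j^l/M_j^{l-1}\cong\dot\omega_{\tau_{\gothp,j}^l}.
\]
Each inclusion is a step, by induction on $l$. Indeed, $\vp$ kills the successive quotients, so $M_j^l\subset\vp^{-1}M_j^{l-1}\subset p^{-1}\DD_j$. The line bundle $M_j^l/M_j^{l-1}$ is locally a direct summand of $p^{-1}\DD_j/M_j^{l-1}$, and hence of the rank two bundle $\vp^{-1}M_j^{l-1}/M_j^{l-1}$. Lifting a basis adapted to this summand gives the required $u$ and $v$.

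It follows that $\wedge^2M_j^l=\vp^{-l}\wedge^2\DD_j$. So \eqref{E:step} gives $\lambda(M_j^{l-1},M_j^l)\cong\dot\omega_\tau^2\otimes\dot\varepsilon_\tau^{-1}$ for $\tau=\tau^l_{\gothp,j}$.

We join these chains into a single chain $L_0\subset L_1\subset\cdots$ of lattices in $\DD_0[1/p]$, by setting
\[
L_{je+l}:=\Phi^{-j}M_j^l\qquad(j\geq0,\ 0\leq l\leq e).
\]
The two definitions of $L_{(j+1)e}$ agree, and $L_{i+ef}=\Phi^{-f}L_i$. Let $i=je+l$ with $1\leq l\leq e$, and let $\tau=\tau^l_{\gothp,j}$. The semilinear bijection $\Phi^j$ induces an isomorphism
\begin{equation}\label{E:weight}
\lambda(L_{i-1},L_i)^{\otimes p^j}\cong\dot\omega_\tau^2\otimes\dot\varepsilon_\tau^{-1}.
\end{equation}
Accordingly, we put $\bfw_i:=p^{-j}\bfe_\tau$.

Finally we define a directed graph. Its vertices are the classes $[L_i]$, where two lattices have the same class if one equals $\vp^n$ times the other, over all of $S$, for some $n\in\ZZ$. Its edges are the integers $i\geq1$. The edge $i$ runs from $[L_{i-1}]$ to $[L_i]$ and has \emph{weight} $\bfw_i$. The graph has an endomorphism $\phi$, given by $[L]\mapsto[\Phi^{-f}L]$ and $i\mapsto i+ef$, which divides weights by $q$.
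\end{construction}

\begin{lemma}\label{L:two edges}
Suppose that the edge $i'$ starts where the edge $i$ ends. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\bfw_i\succeq\bfw_{i'}$;
\item[(b)] the edge $i'$ ends where the edge $i$ starts, and $\bfw_i+\bfw_{i'}\succeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_i=\vp^nL_{i'-1}$, and put $L=L_{i-1}$, $L'=L_i$, $L''=\vp^nL_{i'}$. The rank two bundle $E=L'/\vp L'$ has the line subbundles $P=L/\vp L'$ and $Q=\vp L''/\vp L'$, and
\[
\lambda(L,L')=\calH om(P,E/P),\qquad\lambda(L',L'')\cong\calH om(E/Q,Q).
\]
Suppose $P\neq Q$. Composition with the natural maps $P\to E/Q$ and $Q\to E/P$ defines a map $\lambda(L',L'')\to\lambda(L,L')$. As $S$ is reduced, the fibers of $P$ and $Q$ differ at some point, and there this map is an isomorphism. So we have a non-zero section $s$ of $\lambda(L,L')\otimes\lambda(L',L'')^{-1}$.

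Suppose $P=Q$. Then $L=\vp L''$, so $i'$ ends where $i$ starts. The two line bundles are dual to each other, so we have a canonical nowhere vanishing section $s$ of $\lambda(L,L')\otimes\lambda(L',L'')$.

By \eqref{E:weight}, for large $r$ the power $s^{p^r}$ is a non-zero section over $S$ of $\lambda^{p^r(\bfw_i-\bfw_{i'})}$ in the first case, and of $\lambda^{p^r(\bfw_i+\bfw_{i'})}$ in the second. After increasing $r$, it comes from a section over $\nu^{-1}Z$, by the definition of the perfection.

It remains to check invariance. Given $i$, $i'$ and $n$, the section $s$ and the isomorphisms \eqref{E:weight} were built from $\DD$, $\Phi$, the $\calO_F$-action and $\scrF$ alone. The construction commutes with isomorphisms of these data and with base change to other perfect schemes. Changing the polarization does not affect the data, and the Hecke isogenies induce isomorphisms of them. Moreover, equality of sections over a scheme \'etale over $Z$ can be tested on its perfection, because such a scheme is reduced. So $s^{p^r}$ descends to $Z$ and is invariant.
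\end{proof}

\begin{proposition}\label{P:path}
For every vertex $v$, the total weight of any directed path from $v$ to $\phi(v)$ is $\succeq0$.
\end{proposition}

\begin{proof}
Let the path have edges $i_1,\dots,i_n$, with weights $\bfy_1,\dots,\bfy_n$. We use induction on $n$, the case $n=0$ being trivial. If some pair $(i_a,i_{a+1})$ satisfies (b), then removing it leaves a shorter path from $v$ to $\phi(v)$, and $\bfy_a+\bfy_{a+1}\succeq0$, so we are done. We may therefore assume
\[
\bfy_1\succeq\bfy_2\succeq\dots\succeq\bfy_n.
\]
Now apply Lemma~\ref{L:two edges} to the pair $(i_n,\phi(i_1))$.

In case (a) we get $\bfy_n\succeq q^{-1}\bfy_1\succeq q^{-1}\bfy_n$. Hence $\bfy_n\succeq0$, and so every $\bfy_a\succeq0$.

In case (b) we get $\bfy_n+q^{-1}\bfy_1\succeq0$. Adding $\bfy_1-\bfy_n\succeq0$ shows that $\bfy_1\succeq0$, which settles the case $n=1$. If $n\geq2$, then
\[
\bfy_1+\bfy_n=(1-q^{-1})\bfy_1+(\bfy_n+q^{-1}\bfy_1)\succeq0.
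\]
Let $v'$ be the end of $i_1$. By (b), the edge $i_n$ starts at $\phi(v')$. So $i_2,\dots,i_{n-1}$ is a path from $v'$ to $\phi(v')$, and its total weight is $\succeq0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hasse}]
Fix $0\leq l<e$. For $0\leq j<f$, Proposition~\ref{P:path} applies to the path with edges $je+l+1,\dots,je+l+ef$. For $1\leq l'\leq e$, this path contains the edge $j'e+l'$ exactly when $0\leq j'-j\leq f-1$ if $l'>l$, and exactly when $1\leq j'-j\leq f$ if $l'\leq l$. Multiplying its total weight by $p^j$ and summing over $j$, we obtain
\[
(1+p^{-1}+\dots+p^{1-f})\big(\one_\gothp-(1-p^{-1})\one_\gothp^{\leq l}\big)\succeq0.
\]
For $l=0$ this says $\one_\gothp\succeq0$. As $p/(p-1)\leq2$, it follows that $2\cdot\one_\gothp\succeq\one_\gothp^{\leq l}$ for all $l<e$. Summing over $l$ and $\gothp$, and using $N\geq2g$, we get $N\one\succeq\bfb$.
\end{proof}

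\begin{remark}\label{R:cone}
It matters that Lemma~\ref{L:two edges} allows $i'\neq i+1$. Let $p$ be totally ramified in a quartic field, and index $\Sigma$ by $l=1,\dots,4$. On the zero locus of the third partial Hasse invariant, the sections used in \cite{RX} have weights
\[
\bfp_1=p\bfe_4-\bfe_1,\quad\bfp_2=\bfe_1-\bfe_2,\quad\bfq_3=\bfe_2+\bfe_3,\quad\bfp_4=\bfe_3-\bfe_4.
\]
These form a basis of $\QQ^4$, and $\one=\bfp_2+2\bfq_3-\bfp_4$. So the cone they span contains no ray close to that of $\one$, contrary to Lemma~4.4 of the arXiv text of \cite{RX}. On this locus $[L_3]=[L_1]$, and the pair of edges $(1,4)$ supplies the additional relation that is needed.
\end{remark}

\section{Application to Galois pseudo-representations}

\subsection{Favorable sheaves}
A Hecke module is \emph{classical} if it is a subquotient of a finite direct sum of Hecke modules $H^0(X,\omega^\kappa(-\ttD))$ with $\kappa$ regular. This property passes to subquotients and finite direct sums. Adapting the terminology of \cite{ERX}, we call a Hecke sheaf $\calE$ \emph{favorable} if $\Hc^0(\calE)$ is classical and $\Hc^i(\calE)=0$ for $i>0$.

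A Hecke sheaf is \emph{interior} if it is supported away from $\ttD$ and is a quotient, as a Hecke sheaf, of a finite direct sum of sheaves $\omega^\kappa_{R_m}$. This property passes to quotients, finite direct sums and twists by $\lambda^\bfk$.

\begin{lemma}\label{L:twist}
Let $\calE$ be an interior Hecke sheaf or one of the sheaves $\omega^\kappa_{R_m}$. Then $\calE\otimes\calL^n$ is favorable for all large $n$.
\end{lemma}

\begin{proof}
Let $\calG$ be any coherent sheaf on $X_m$ which, near $\ttD$, is a finite (possibly empty) direct sum of sheaves $\omega^\kappa_{R_m}$. We claim that $\calG_n=\calG\otimes\calL^n(-\ttD)$ has no higher cohomology for large $n$. By (B) and (C), the sheaf $\nu^*\calG_0$ has no higher direct images under $\rho$. So Lemma~\ref{L:ample}(1), the projection formula and Serre vanishing show that $\nu^*\calG_n$ has no higher cohomology for large $n$. Twisting a resolution of $\ZZ$ by finite free $\ZZ[\Delta]$-modules by the torsor $\nu$ gives a left resolution of $\calG_n$ by finite direct sums of the acyclic sheaf $\nu_*\nu^*\calG_n$. As $X_m$ has finite cohomological dimension, the claim follows by dimension shifting.

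Let $\calE=\omega^\kappa_{R_m}$. For large $n$ we have $\omega^\kappa\otimes\calL^n=\omega^{\kappa'}$ with $\kappa'$ regular, and $\Hc^i(\omega^{\kappa'}_{R_m})=0$ for $i>0$ by the claim. Hence $\varpi^m$ is surjective on the finite $\calO$-module $\Hc^1(\omega^{\kappa'})$, which must then vanish. So $\Hc^0(\omega^{\kappa'})\to\Hc^0(\omega^{\kappa'}_{R_m})$ is surjective, and its target is classical.

Let $\calE$ be interior, and write $\calE=\calG/\calK$ with $\calG$ a finite direct sum of sheaves $\omega^\kappa_{R_m}$. The claim applies to both $\calE$ and $\calK$. So for large $n$ the higher cohomology of $\calE\otimes\calL^n$ vanishes, and $\Hc^0(\calE\otimes\calL^n)$ is a quotient of the classical module $\Hc^0(\calG\otimes\calL^n)$.
\end{proof}

\begin{proposition}\label{P:embed}
Every interior Hecke sheaf embeds in a favorable interior Hecke sheaf.
\end{proposition}

\begin{proof}
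Suppose that $\calE$ is a counterexample. By the ascending chain condition on subsheaves, we may replace $\calE$ by a quotient and assume that no proper Hecke quotient of $\calE$ is a counterexample. Then any two non-zero Hecke subsheaves $\calK,\calI$ of $\calE$ have non-zero intersection. Otherwise $\calE$ would embed in $\calE/\calK\oplus\calE/\calI$, and hence in a favorable interior sheaf.

Let $Y\subset X_m$ be the closed subscheme defined by the annihilator of $\calE$, and let $Z=Y_{\mathrm{red}}$. They are non-empty and disjoint from $\ttD$. They are stable, since annihilators and nilradicals commute with \'etale pull-back.

Let $s$ be an invariant section of $\lambda^\bfk$ over $Y$ whose restriction to $Z$ is non-zero. We claim that multiplication by $s$ is injective on $\calE$. Consider the Hecke subsheaves
\[
\calK_n=\ker\big(s^n:\calE\to\calE\otimes\lambda^{n\bfk}\big),\qquad
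\calI_n=\operatorname{im}\big(s^n:\calE\otimes\lambda^{-n\bfk}\to\calE\big).
\]
Choose $n\geq1$ with $\calK_n=\calK_{2n}$. Then $\calK_n\cap\calI_n=0$. On the other hand $\calI_n\neq0$, because $s$ is invertible at some point of the support of $\calE$. So $\calK_n=0$, which proves the claim.

By Theorem~\ref{T:hasse}, we can write $N\one-\bfb=\bfk_1+\dots+\bfk_t$ with each $\bfk_a$ effective on $Z$. Let $r>0$ be sufficiently divisible. By Lemma~\ref{L:lift}, each $\lambda^{r\bfk_a}$ has an invariant section $s_a$ over $Y$ that is non-zero on $Z$. The product $s_1\cdots s_t$ is an invariant section of a positive power of $\calL$, and it is injective on $\calE$ because each factor is. Its powers embed $\calE$ in $\calE\otimes\calL^n$ for arbitrarily large $n$. By Lemma~\ref{L:twist}, $\calE$ is not a counterexample.
\end{proof}

\begin{theorem}\label{T:classical}
Let $\calE$ be an interior Hecke sheaf or one of the sheaves $\omega^\kappa_{R_m}$. Then $\Hc^i(\calE)$ is classical for every $i\geq0$.
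\end{theorem}

\begin{proof}
There is an exact sequence of Hecke sheaves
\begin{equation}\label{E:ses}
0\to\calE\to\calG\to\calQ\to0
\end{equation}
with $\calG$ favorable and $\calQ$ interior. For interior $\calE$ this is Proposition~\ref{P:embed}. For $\calE=\omega^\kappa_{R_m}$, take the map $h^n:\calE\to\calE\otimes\calL^n$ with $n$ large, and use Lemma~\ref{L:twist}. This map is injective modulo $\varpi$, since $U$ is dense in the reduced scheme $X_\FF$, and so it is injective by flatness over $R_m$. Its cokernel is supported outside $U$, and so is interior.

By \eqref{E:ses}, $\Hc^0(\calE)$ is a submodule of $\Hc^0(\calG)$, and for $i>0$ the module $\Hc^i(\calE)$ is a quotient of $\Hc^{i-1}(\calQ)$. The theorem follows by induction on $i$.
\end{proof}

\begin{corollary}\label{C:galois}
Theorem~\ref{T:main} holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:classical}, the Hecke module $\bigoplus_i\Hc^i(\omega^\kappa_{R_m})$ is a subquotient of a finite direct sum $M=\bigoplus_aH^0(X,\omega^{\kappa_a}(-\ttD))$ with all $\kappa_a$ regular. So $\TT$ is a quotient of the $\calO$-subalgebra $\TT'\subset\End_\calO(M)$ generated by the $T_\gothq$. The module $M$ is finite and free over $\calO$. By (D), its systems of eigenvalues embed $\TT'$ as a compact subring of a finite product $\prod\overline\QQ_p$. The traces of the associated Galois representations form a continuous two-dimensional pseudo-representation $G_{F,\ttS}\to\prod\overline\QQ_p$ which sends $\Frob_\gothq$ to $T_\gothq$. By the Chebotarev density theorem it takes values in $\TT'$. Composing with $\TT'\to\TT$ proves the first assertion. Composing further with the character through which $\TT$ acts on $R_m\cdot c$ gives $\tau_c$.
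\end{proof}

\begin{remark}
Splicing $g$ sequences of the form \eqref{E:ses} gives a resolution
\[
0\to\omega^\kappa_{R_m}\to\calG^0\to\dots\to\calG^{g-1}\to\calQ\to0
\]
with each $\calG^a$ favorable and $\calQ$ interior. We have $\Hc^i(\calQ)\cong\Hc^{i+g}(\omega^\kappa_{R_m})=0$ for $i>0$, so $\calQ$ is favorable too, by Theorem~\ref{T:classical}. Thus, as in \cite{ERX,RX}, the cohomology is computed by a bounded complex of Hecke modules each of which carries a pseudo-representation.
\end{remark}

\end{document}
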